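# TRANSITION WINDOWS AND STOCHASTIC RESONANCE FOR SLOWLY FORCED DIFFUSIONS: A LYAPUNOV FUNCTION APPROACH

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion in $\mathbb R^d$ with two meta-stable states, small noise and a drift of exponentially long period passes from one state to the other at an almost deterministic phase. Herrmann, Imkeller and Peithmann found the exponential rate of the probability that the transition misses a window around this phase, uniformly in the scale of the period. We give a short, self-contained proof of their theorem that uses no large deviations principle. Smooth approximations of the frozen quasi-potentials are glued into one Lyapunov function, and a single application of Itô's formula then controls early transitions over the whole period. The remaining estimates come from the Cameron–Martin formula. The proof also gives the rate when the energy barrier is not assumed to be piecewise monotone.

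**Introduction.** Stochastic resonance entered the literature as an explanation of the ice ages. In the models of Benzi, Sutera and Vulpiani [2] and Nicolis [13], a weak periodic forcing cannot move the climate between its two stable states, but it sets the rhythm of the transitions that noise produces. The mathematical prototype is the equation

$$dX_t=b\Big(\frac tT,X_t\Big)\,dt+\sqrt\varepsilon\,dW_t,\qquad T=e^{\mu/\varepsilon},\tag{0.1}$$

where $b$ has period one in time and each frozen field $b(s,\cdot)$ has two attractors $x_-$ and $x_+$. Let $e(s)$ be the energy needed to leave the basin of $x_-$ at phase $s$. One expects the transition to occur near time $a_\mu T$, where $a_\mu$ is the first phase at which $e$ drops to $\mu$.

Freidlin [5] explained the resulting periodic behavior by the theory of large deviations [6]. Herrmann and Imkeller [7] proposed to measure its quality by the probability of a transition during $[(a_\mu-h)T,(a_\mu+h)T]$, and treated dimension one. The general case is due to Herrmann, Imkeller and Peithmann [9]; see also [8], Chapter 4. Their main result, Theorem 2.3 of [9], states that the time $\tau$ of the transition satisfies

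$$\lim_{\varepsilon\to0}\varepsilon\log\mathbb P\big(\tau\notin[(a_\mu-h)T,(a_\mu+h)T]\big)=\mu-e(a_\mu-h),\tag{0.2}$$

locally uniformly in $\mu$. Their proof rests on a large deviations principle that is uniform in the starting point, the starting time and the scale. It also needs a comparison with a reflected process, a four-step construction of exit paths, an estimate for paths that avoid the equilibrium, and two nested subdivisions of the time axis.

We replace this apparatus by two observations. First, the drift of $\exp\{F(t/T,X_t)/\varepsilon\}$ has, to leading order, the sign of $\langle b,\nabla F\rangle+\frac12|\nabla F|^2$. This expression is convex in $\nabla F$, so functions that make it negative at individual phases can be combined by a partition of unity in the phase. The combination creates only a term of relative order $1/T$. One application of Itô's formula therefore bounds the probability of an early transition, and the same estimate keeps the diffusion away from infinity. Second, by the triangle inequality for the quasi-potential, $x_+$ can be reached from every point of $\mathbb R^d$ at cost arbitrarily close to $e(s)$ or less. Repeated attempts then give the other estimates.

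Several ingredients are borrowed. The approximation of a frozen quasi-potential by a smooth strict subsolution, and the use of its exponential as a barrier, are due to Ishii and Souganidis ([10], Sections 2 and 3; see also [11]). They consider a time-independent drift with one equilibrium, pointing into a smooth bounded domain. Lemma 2.4 below adapts their construction, using a Lyapunov function in the manner of Massera [12]. The method of repeated attempts is classical ([6], Chapter 4; [3], Section 5.7) and is also used in [9]. Our contribution is the gluing in the phase and the resulting short route to (0.2). Exit times for drifts that stay uniformly close to one time-independent field are studied by Aleksian and Villeneuve [1]; that setting does not include (0.1).

Section 1 contains two probabilistic estimates and the elementary properties of the quasi-potential. In Section 2 we state and prove the main result, Theorem 2.3. Section 3 deduces the asymptotics of the quality measure for stochastic resonance.

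## 1. Estimates for diffusions with slowly varying drift

Let $W$ be a $d$-dimensional Brownian motion. Let $b:\mathbb R\times\mathbb R^d\to\mathbb R^d$ be continuous, one-periodic in its first variable $s$, and locally Lipschitz in $x$ uniformly in $s$. We assume that, for some $\kappa,R_0>0$,

$$\langle x,b(s,x)\rangle\le-\kappa|x|\qquad\text{for }|x|\ge R_0.\tag{1.1}$$

These are the hypotheses of [9], except that Lipschitz continuity in $s$ is not required. Equation (0.1) then has a unique strong solution, which does not explode and is Markov (see [14], Chapter 10). We write $\mathbb P_{x,t}$ for its law when started from $x$ at time $t$, and $\mathbb P_x=\mathbb P_{x,0}$. Open balls are denoted by $B_r(x)$, with $B_r=B_r(0)$. The first exit time from an open set $D$ is $\sigma_D$.

Throughout, $\mu$ ranges over a compact set $M\subset\,]0,\infty[$, so that $1/T\to0$ uniformly in $\mu$. The phrase *for small $\varepsilon$* refers to a threshold that depends neither on $\mu\in M$ nor on the variables quantified after the phrase.

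### 1.1. *An upper bound for exit probabilities*

Define the Hamiltonian

$$H(s,x,p)=\langle b(s,x),p\rangle+\tfrac12|p|^2,$$

which is convex in $p$. Gradients and Laplacians are taken in space.

**PROPOSITION 1.1.** *Let $D$ be bounded and open, $c\in\mathbb R$ and $\vartheta>0$. Let $F$ be a smooth function on $\mathbb R\times\mathbb R^d$ such that $H(s,x,\nabla F(s,x))<0$ at every point of $[0,2]\times\overline D$ where $F\ge c$. Then for small $\varepsilon$, all $s\in[0,2]$ and all $x\in D$ with $F(0,x)\le\mu+c$,*

$$\varepsilon\log\mathbb P_x(\sigma_D\le sT)\le\mu+c-\min_{[0,s]\times\partial D}F+\vartheta .$$

PROOF. By Itô's formula, $Z_t=\exp\{F(t/T,X_t)/\varepsilon\}$ has drift

$$\frac{Z_t}{\varepsilon}\Big\{H(\cdot,\cdot,\nabla F)+\frac\varepsilon2\Delta F+\frac1T\,\partial_sF\Big\}(t/T,X_t).$$

On $[0,2]\times\overline D$ the expression in braces is bounded by a constant $C$. For small $\varepsilon$ it is negative on the compact subset where $F\ge c$. So the drift is at most $C\varepsilon^{-1}e^{c/\varepsilon}$ up to time $\sigma_D\wedge sT$, and

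$$\mathbb E_xZ_{\sigma_D\wedge sT}\le e^{F(0,x)/\varepsilon}+2CT\varepsilon^{-1}e^{c/\varepsilon}\le(1+2C/\varepsilon)\,e^{(\mu+c)/\varepsilon}.$$

On $\{\sigma_D\le sT\}$ we have $\varepsilon\log Z_{\sigma_D}\ge\min_{[0,s]\times\partial D}F$. Markov's inequality gives the claim. □

A first example is $\Psi(x)=\kappa\sqrt{1+|x|^2}$. With $q=|x|/\sqrt{1+|x|^2}$, condition (1.1) gives

$$H(s,x,\nabla\Psi(x))\le\kappa^2(-q+q^2/2)<0\qquad\text{for }|x|\ge R_0.\tag{1.2}$$

**COROLLARY 1.2.** *For every bounded set $K$ and every $N>0$ there is $R$ such that $\mathbb P_x(\sigma_{B_R}\le2T)\le e^{-N/\varepsilon}$ for small $\varepsilon$ and all $x\in K$.*

PROOF. Choose $\ell\ge R_0$ with $K\subset B_\ell$. Apply Proposition 1.1 with $F=\Psi$, $c=\kappa\sqrt{1+\ell^2}$, $\vartheta=1$ and $D=B_R$, where $R>\ell$. The resulting bound is at most $\max M+c-\kappa R+1$, which is below $-N$ for large $R$. □

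### 1.2. *A lower bound for tube probabilities*

For an absolutely continuous path $\varphi:[0,\nu]\to\mathbb R^d$, the action at phase $s$ is

$$I^s(\varphi)=\frac12\int_0^\nu|\dot\varphi_t-b(s,\varphi_t)|^2\,dt .$$

**LEMMA 1.3.** *Let $I^s(\varphi)<\infty$ and $\varrho>0$. There is $r>0$ such that for small $\varepsilon$, all $u\geq0$ with $|u-s|<r$ and all $x\in B_r(\varphi_0)$,*

$$\mathbb P_{x,uT}\Big(\sup_{0\le t\le\nu}|X_{uT+t}-\varphi_t|<\varrho\Big)\ge\tfrac12e^{-I^s(\varphi)/\varepsilon}.$$

PROOF. The shifted process $Y_t=X_{uT+t}$ solves $dY_t=b(u+t/T,Y_t)\,dt+\sqrt\varepsilon\,dW_t$, with a Brownian motion again called $W$. Set

$$w_t=\varphi_t-\varphi_0-\int_0^tb(s,\varphi_v)\,dv,\qquad E=\Big\{\sup_{t\le\nu}|\sqrt\varepsilon W_t-w_t|<r\Big\}.$$

On a ball containing the $\varrho$-neighborhood of the path, let $\Lambda$ be a Lipschitz constant of $b$ in space and $\omega$ a modulus of continuity in time. Choose $r$ with $(2r+\nu\omega(2r))e^{\Lambda\nu}<\varrho$, and take $\varepsilon$ so small that $\nu/T<r$. On $E$, until $|Y-\varphi|$ reaches $\varrho$,

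$$|Y_t-\varphi_t|\le2r+\nu\omega(2r)+\Lambda\int_0^t|Y_v-\varphi_v|\,dv .$$

By Gronwall's lemma, the level $\varrho$ is not reached by time $\nu$.

Let $E_0=\{\sup_{t\le\nu}|\sqrt\varepsilon W_t|<r\}$. Since $\frac12\int_0^\nu|\dot w_t|^2dt=I^s(\varphi)$, the Cameron–Martin formula reads

$$\mathbb P(E)=e^{-I^s(\varphi)/\varepsilon}\,\mathbb E\Big[\mathbf 1_{E_0}\exp\Big\{-\varepsilon^{-1/2}\int_0^\nu\langle\dot w_t,dW_t\rangle\Big\}\Big].$$

The symmetry $W\mapsto-W$ allows us to replace the exponential in the expectation by a hyperbolic cosine. The expectation is therefore at least $\mathbb P(E_0)$, which tends to one. □

### 1.3. *The frozen quasi-potential*

Let $V^s(x,y)$ be the infimum of $I^s(\varphi)$ over paths of any duration from $x$ to $y$. We use Rademacher's theorem in the following form: a locally Lipschitz function is differentiable almost everywhere, and its pointwise gradient is its weak gradient (see [4]).

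**LEMMA 1.4.**

(a) *$V^s(x,z)\le V^s(x,y)+V^s(y,z)$. For each $R$ there is $\Gamma_R>0$ such that $V^s(x,y)\le\Gamma_R|x-y|$ for all $s$ and all $x,y\in\overline B_R$. In particular, $V^s$ is locally Lipschitz.*

(b) *If $f$ is smooth and $H(s,\varphi_t,\nabla f(\varphi_t))\le0$ on $[0,\nu]$, then $f(\varphi_\nu)-f(\varphi_0)\le I^s(\varphi)$.*

(c) *For each $x$, we have $H(s,y,\nabla_yV^s(x,y))\le0$ for almost every $y$.*

PROOF. (a) Concatenation of paths gives the triangle inequality. A segment run at unit speed gives the second bound, with $\Gamma_R=\frac12(1+\max_{[0,1]\times\overline B_R}|b|)^2$.

(b) Integrate the inequality $\langle p,v\rangle\le\frac12|v-b(s,y)|^2+H(s,y,p)$ along the path, with $y=\varphi_t$, $v=\dot\varphi_t$ and $p=\nabla f(\varphi_t)$.

(c) Let $V^s(x,\cdot)$ have gradient $p$ at $y$, and put $v=b(s,y)+p$. Using the path $t\mapsto y+tv$, we find

$$V^s(x,y+tv)-V^s(x,y)\le V^s(y,y+tv)\le\tfrac t2|p|^2+o(t)\qquad\text{as }t\downarrow0.$$

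Hence $\langle p,v\rangle\le\frac12|p|^2$, which is the claim. □

## 2. Transition times between the domains of attraction

We work under the geometric hypothesis of [9].

**ASSUMPTION 2.1.** For every $s$, the equation $\dot\xi=b(s,\xi)$ has two asymptotically stable equilibria $x_\pm$ with domains of attraction $A_\pm$. Neither $x_\pm$ nor $A_\pm$ depends on $s$. Moreover, $\overline{A_-\cup A_+}=\mathbb R^d$ and $\partial A_-=\partial A_+=:\chi$.

The sets $A_\pm$ are open and disjoint. The energy function and its running minimum are

$$e(s)=\inf_{y\in\chi}V^s(x_-,y),\qquad m(s)=\inf_{0\le u\le s}e(u).$$

The function $e$ is one-periodic, and it is bounded by Lemma 1.4(a). Its continuity is proved in Corollary 2.5. Let $\mu_*=\inf e$ and $\mu^*=\sup e$. For $\mu_*<\mu<e(0)$, put

$$a_\mu=\inf\{t\ge0:e(t)\le\mu\},\qquad\alpha_\mu=\inf\{t\ge0:e(t)<\mu\}.$$

The second hypothesis of [9] is needed only in part (b) of the theorem.

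**ASSUMPTION 2.2.** The local extrema of $e$ form a discrete set and are all global. Between consecutive extrema, $e$ is strictly monotone.

Fix $\varrho>0$ with $B_\varrho(x_+)\subset A_+$, and let $\tau_\varrho=\inf\{t\ge0:X_t\in B_\varrho(x_+)\}$.

**THEOREM 2.3.** *Let Assumption 2.1 hold, and let $M$ be a compact subset of $]\mu_*,e(0)[$. There is $\eta>0$ with the following properties.*

(a) *For $\mu\in M$ and $0<h<a_\mu$, uniformly in $x\in B_\eta(x_-)$,*

$$\lim_{\varepsilon\to0}\varepsilon\log\mathbb P_x\big(\tau_\varrho\notin[(a_\mu-h)T,(\alpha_\mu+h)T]\big)=\mu-m(a_\mu-h).$$

(b) *Under Assumption 2.2, $a_\mu=\alpha_\mu$, and there is $h_0>0$ such that for $0<h\le h_0$ the limit equals $\mu-e(a_\mu-h)$. The convergence is then uniform in $(x,\mu)\in B_\eta(x_-)\times M$.*

Taking the supremum over $x$ gives Theorem 2.3 of [9]. We first approximate the quasi-potential, then bound the distribution function of $\tau_\varrho$ from below and from above, and finally combine the two bounds.

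### 2.1. *Smoothing the quasi-potential*

Choose $R_1>R_0$ so that the value of $\Psi$ on $\partial B_{R_1}$ exceeds its value on $\partial B_{R_0}$ by at least $\mu^*$. Put $\Gamma=\Gamma_{R_1+1}$ and

$$D_r=\{x\in A_-\cap B_{R_1}:\operatorname{dist}(x,\chi)>r\}.$$

For $r>0$ this set is open, and its closure is a compact subset of $A_-$. Since $b(s,x_-)=0$, condition (1.1) forces $|x_-|<R_0$. We may therefore fix $r_0\in\,]0,1]$ with $\overline B_{r_0}(x_-)\subset D_{r_0}$.

Given $0<\vartheta\le\Gamma r_0$, we write $r=\vartheta/\Gamma$ and $D=D_r$. Then, for all $s$,

$$V^s(x_-,x)\le\Gamma|x-x_-|\ \text{ on }\overline D,\qquad V^s(x_-,x)\ge e(s)-\vartheta\ \text{ on }\partial D.\tag{2.1}$$

The first bound is Lemma 1.4(a). For the second, a point $x\in\partial D$ satisfies $\operatorname{dist}(x,\chi)=r$ or $|x|=R_1$. In the former case, Lemma 1.4(a) gives $e(s)\le V^s(x_-,x)+\Gamma r$. In the latter, consider any path from $x_-$ to $x$ after its last visit to $\overline B_{R_0}$. By (1.2) and Lemma 1.4(b), this part has action at least $\mu^*$.

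**LEMMA 2.4.** *For every $s$ there are a smooth function $f$ on $\mathbb R^d$ and an open interval $J\ni s$ such that*

(i) *$f(x)\le\Gamma|x-x_-|+\vartheta$ on $\overline D$;*

(ii) *$f\ge e(s)-2\vartheta$ on $\partial D$;*

(iii) *$H(u,x,\nabla f(x))<0$ for $u\in J$ and $x\in\overline D\setminus B_r(x_-)$.*

PROOF. Write $V=V^s(x_-,\cdot)$. By (2.1), it suffices to obtain (iii) together with $|f-V|\le\vartheta$ on $\overline D$.

Let $\Phi_t$ be the flow of $b(s,\cdot)$, which exists for all $t\ge0$ by (1.1). Let $K\subset A_-$ be a compact neighborhood of $\overline D$. An asymptotically stable equilibrium attracts compact subsets of its domain of attraction uniformly, so there is $L$ with $|\Phi_Lx-x_-|\le r/4$ on $K$. The function

$$G(x)=\int_0^L|\Phi_tx-x_-|\,dt$$

is locally Lipschitz, by Gronwall's lemma. Differentiating $G(\Phi_tx)=\int_t^{t+L}|\Phi_vx-x_-|\,dv$ at $t=0$, we obtain

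$$\langle b(s,x),\nabla G(x)\rangle=|\Phi_Lx-x_-|-|x-x_-|\le r/4-|x-x_-|\qquad\text{a.e. on }K.$$

Now set $g=(1-\theta)V+\theta^2G$. Here $\theta\in\,]0,1[$ is so small that $|g-V|\le\vartheta/2$ on $K$ and $\theta|\nabla G|^2\le r/2$ a.e. on $K$. Convexity of $H$ and Lemma 1.4(c) give

$$H(s,y,\nabla g(y))\le\theta H(s,y,\theta\nabla G(y))\le\theta^2\big(r/2-|y-x_-|\big)\qquad\text{for a.e. }y\in K.\tag{2.2}$$

Finally, let $f$ be the convolution of $g$ with a smooth probability density supported in $B_\delta$, and let $J=\,]s-\delta,s+\delta[$. For small $\delta$, the $\delta$-neighborhood of $\overline D$ lies in $K$, and $|f-g|\le\vartheta/2$ on $\overline D$. If $u\in J$ and $x\in\overline D\setminus B_r(x_-)$, then Jensen's inequality and (2.2) yield

$$
\begin{aligned}
H(u,x,\nabla f(x))&\le\operatorname*{ess\,sup}_{|y-x|<\delta}H(u,x,\nabla g(y))\\
&\le\theta^2(\delta-r/2)+\|\nabla g\|_{L^\infty(K)}\sup_{|y-x|<\delta}|b(u,x)-b(s,y)|.
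\end{aligned}
$$

By uniform continuity of $b$, this is negative for all such $u$ and $x$ once $\delta$ is small enough. □

**COROLLARY 2.5.** *The energy function is continuous.*

PROOF. It is upper semicontinuous, being an infimum of the continuous functions $s\mapsto I^s(\varphi)$.

For the converse, take $f$ and $J$ as in Lemma 2.4. Every path from $x_-$ to $\chi$ has a part that runs from $\partial B_r(x_-)$ to $\partial D$ within $\overline D\setminus B_r(x_-)$. By (i) and (ii), $f$ increases by at least $e(s)-4\vartheta$ along this part. By (iii) and Lemma 1.4(b), $e(u)\ge e(s)-4\vartheta$ for all $u\in J$. Since $\vartheta$ can be taken arbitrarily small, $e$ is lower semicontinuous. □

### 2.2. *Lower bound for the transition probability: repeated attempts*

The starting point is the inequality

$$V^s(x,x_+)\le e(s)\qquad\text{for all }x\in\mathbb R^d.\tag{2.3}$$

To see it, note that following the flow costs nothing. By the continuity of $V^s$, we have $V^s(x,x_\pm)=0$ for $x\in\overline A_\pm$. This settles the case $x\in\overline A_+$. Otherwise $x\in\overline A_-$, and for every $y\in\chi\subset\overline A_+$,

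$$V^s(x,x_+)\le V^s(x,x_-)+V^s(x_-,y)+V^s(y,x_+)=V^s(x_-,y).$$

**PROPOSITION 2.6.** *Let $K$ be bounded and $\vartheta,s_0,N>0$. For small $\varepsilon$, all $x\in K$ and all $s\in[s_0,2]$,*

$$\mathbb P_x(\tau_\varrho\ge sT)\le\exp\big\{-e^{(\mu-m(s)-\vartheta)/\varepsilon}\big\}+e^{-N/\varepsilon}.$$

PROOF. It suffices to prove the bound with $4\vartheta$ in place of $\vartheta$. Take $R$ from Corollary 1.2.

For each $(v,y)\in[0,2]\times\overline B_R$, inequality (2.3) provides a path from $y$ to $x_+$ with $I^v<e(v)+\vartheta$. Apply Lemma 1.3 to this path, and shrink the resulting neighborhood of $(v,y)$ so that $e\ge e(v)-\vartheta$ at its phases. Finitely many such neighborhoods cover $[0,2]\times\overline B_R$. Let $\nu$ exceed the durations of the corresponding paths. For small $\varepsilon$ and all $(u,y)\in[0,2]\times\overline B_R$, we obtain

$$\mathbb P_{y,uT}\big(X\text{ visits }B_\varrho(x_+)\text{ during }[uT,uT+\nu[\,\big)\ge\tfrac12e^{-(e(u)+2\vartheta)/\varepsilon}.\tag{2.4}$$

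Choose $\beta\in\,]0,s_0]$ so that $e$ varies by at most $\vartheta$ on intervals of length $\beta$. Then $[0,s]$ contains an interval $[u_0,u_0+\beta]$ on which $e\le m(s)+\vartheta$. Put

$$n=\lfloor\beta T/\nu\rfloor,\qquad t_k=u_0T+k\nu,\qquad p=\tfrac12e^{-(m(s)+3\vartheta)/\varepsilon}.$$

On the event $\{\tau_\varrho\ge sT,\ \sigma_{B_R}>2T\}$, for every $0\le k<n$, the diffusion is in $B_R$ at time $t_k$ and avoids $B_\varrho(x_+)$ during $[t_k,t_{k+1}[$. By (2.4) and the Markov property, this event has probability at most $(1-p)^n\le e^{-np}$. For small $\varepsilon$ we have $np\ge e^{(\mu-m(s)-4\vartheta)/\varepsilon}$. Adding the bound of Corollary 1.2 finishes the proof. □

### 2.3. *Upper bound for the transition probability: gluing the phases*

Set $\eta=\min\{r_0,\Gamma^{-1}\min M\}$.

**PROPOSITION 2.7.** *Let $\vartheta>0$. For small $\varepsilon$, all $x\in B_\eta(x_-)$ and all $s\in[0,2]$,*

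$$\mathbb P_x(\tau_\varrho\le sT)\le e^{(\mu-m(s)+\vartheta)/\varepsilon}.$$

PROOF. It suffices to prove the bound with $6\vartheta$ in place of $\vartheta$, for $\vartheta\le\Gamma r_0$. Let $r$ and $D$ be as in Section 2.1.

Cover $[0,2]$ by finitely many intervals $J_k\ni s_k$ from Lemma 2.4, with associated functions $f_k$. Take the intervals so short that $e\le e(s_k)+\vartheta$ on $J_k$. Choose smooth functions $\psi_k\ge0$, supported in $J_k$, whose sum is one on $[0,2]$. Define

$$F(u,x)=\sum_k\psi_k(u)f_k(x).$$

For $u\in[0,2]$, properties (i)–(iii) and the convexity of $H$ give

$$
\begin{aligned}
F(u,x)&\le\Gamma|x-x_-|+\vartheta&&\text{on }\overline D,\\
F(u,x)&\ge e(u)-3\vartheta&&\text{on }\partial D,\\
H(u,x,\nabla F(u,x))&<0&&\text{on }\overline D\setminus B_r(x_-).
\end{aligned}
$$

The first line shows that $F<2\vartheta$ on $B_r(x_-)$. So the hypothesis of Proposition 1.1 holds with $c=2\vartheta$. The first line also shows that $F(0,x)\le\mu+c$ for $x\in B_\eta(x_-)\subset D$. Since $D\subset A_-$, we have $\sigma_D\le\tau_\varrho$. Therefore

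$$\varepsilon\log\mathbb P_x(\tau_\varrho\le sT)\le\mu+2\vartheta-(m(s)-3\vartheta)+\vartheta.\qquad\square$$

### 2.4. *Proof of Theorem 2.3*

(a) Put $s=a_\mu-h$ and $s'=\alpha_\mu+h$. By the definitions and the continuity and periodicity of $e$,

$$0<s<s'<2,\qquad m(s')<\mu<m(s).$$

Let $0<\vartheta<\min\{1,\mu-m(s')\}$, and set

$$N=\mu^*+2,\qquad z=e^{(\mu-m(s)-\vartheta)/\varepsilon}.$$

Then $e^{-(\mu^*+1)/\varepsilon}\le z\le1$, so $e^{-N/\varepsilon}\le z/4$ for small $\varepsilon$. Proposition 2.6, applied at $s$ and at $s'$, gives for small $\varepsilon$

$$\mathbb P_x(\tau_\varrho<sT)\ge1-e^{-z}-e^{-N/\varepsilon}\ge z/4,\qquad\mathbb P_x(\tau_\varrho>s'T)\le2e^{-N/\varepsilon}\le z/2,\tag{2.5}$$

uniformly for $x$ in any bounded set. Adding the bound of Proposition 2.7, we find for $x\in B_\eta(x_-)$ that

$$z/4\le\mathbb P_x(\tau_\varrho\notin[sT,s'T])\le2z\,e^{2\vartheta/\varepsilon}.$$

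Since $\vartheta$ is arbitrarily small, (a) follows.

(b) The thresholds in Propositions 2.6 and 2.7 do not depend on $\mu\in M$. The preceding argument is therefore uniform in $\mu$ as soon as $s$ and $\mu-m(s')$ are bounded away from zero on $M$. We check this and identify $m(s)$.

Let $t_2>0$ be the first time at which $e=\mu_*$, and let $t_1\ge0$ be the last time before $t_2$ at which $e=e(0)$. Under Assumption 2.2, $e$ has no local minimum in $]0,t_2[$. Hence $e\ge e(0)$ on $[0,t_1]$. On $]t_1,t_2[$ we have $\mu_*<e<e(0)$, so $e$ has no local extremum there and is strictly decreasing. Consequently, $a_\mu=\alpha_\mu\in\,]t_1,t_2[$ depends continuously on $\mu\in M$.

Put $h_0=\frac12\min_{\mu\in M}(a_\mu-t_1)$. For $0<h\le h_0$ we have $t_1+h_0\le s<t_2$, and so $m(s)=e(s)$. Finally, $\mu-m(a_\mu+h)$ is continuous and positive on the compact set $M$, and thus bounded away from zero. □

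**REMARK 2.8.** (i) In [9], Assumption 2.2 is used to identify the limit (see the proof of Proposition 2.11 there). Without some hypothesis of this kind, $m$ cannot be replaced by $e$. For instance, if $d=1$ and $b(s,x)=2k(s)(x-x^3)$ with $k$ positive, Lipschitz and one-periodic, then $e=k$. Such a function need not be monotone on any left neighborhood of $a_\mu$.

(ii) The radius $\eta$ can be chosen independently of $M$. Indeed, $\mu_*>0$, so $\eta=\min\{r_0,\mu_*/\Gamma\}$ will do. To see that $\mu_*>0$, fix $s$. Choose $\delta\le r_0/2$ and $L$ so that orbits starting in $B_\delta(x_-)$ stay in $B_{r_0/2}(x_-)$ and lie in $B_{\delta/2}(x_-)$ at time $L$. By Gronwall's lemma, a path of sufficiently small action that starts in $B_\delta(x_-)$ stays within $\delta/2$ of such an orbit up to time $L$. By induction over intervals of length $L$, it never leaves $B_{r_0}(x_-)$. Hence $e(s)>0$, and Corollary 2.5 gives $\mu_*>0$.

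## 3. The quality measure for stochastic resonance

We now consider transitions in both directions. For $i=\pm$, let $e_i(s)=\inf_{y\in\chi}V^s(x_i,y)$ and $a_\mu^i=\inf\{t\ge0:e_i(t)\le\mu\}$. Suppose that both energy functions satisfy Assumption 2.2. The resonance interval of [9] is

$$I_R=\Big]\max_{i=\pm}\inf_te_i(t),\ \inf_t\max_{i=\pm}e_i(t)\Big[\,.$$

As in that paper, we assume that $e_\pm(0)$ exceed its right endpoint. Let $B_\varrho(x_\pm)\subset A_\pm$, and let $\tau^i_\varrho$ be the entrance time of $B_\varrho(x_i)$. The quality of tuning is measured by

$$\mathcal M(\varepsilon,\mu,\varrho)=\min_{i=\pm}\sup_{x\in B_\varrho(x_i)}\mathbb P_x\big(\tau_\varrho^{-i}\in[(a^i_\mu-h)T,(a_\mu^i+h)T]\big).$$

The following is Theorem 3.2 of [9].

**THEOREM 3.1.** *For every compact $M\subset I_R$ there is $h_0>0$ such that, for $0<h\le h_0$ and uniformly in $\mu\in M$,*

$$\lim_{\varepsilon\to0}\varepsilon\log\big(1-\mathcal M(\varepsilon,\mu,\varrho)\big)=\max_{i=\pm}\{\mu-e_i(a_\mu^i-h)\}.$$

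PROOF. We have $M\subset\,]\inf e_i,e_i(0)[$ for both signs, so the results of Section 2 apply to each direction. Moreover,

$$1-\mathcal M(\varepsilon,\mu,\varrho)=\max_{i=\pm}\inf_{x\in B_\varrho(x_i)}\mathbb P_x\big(\tau_\varrho^{-i}\notin[(a^i_\mu-h)T,(a_\mu^i+h)T]\big).$$

Bound each infimum from above by taking $x=x_i$ in Theorem 2.3(b). Bound it from below by the first estimate in (2.5), which is uniform on $B_\varrho(x_i)\times M$. □

The location of the resonance point and the comparison with a two-state Markov chain in Section 3 of [9] depend on the diffusion only through this formula.
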